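\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the limiting variance of the number of occupied boxes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_n$ be the variance of the number of boxes occupied by $n$ balls thrown
independently at infinitely many boxes with frequencies
$p_1\ge p_2\ge\cdots>0$. Bogachev, Gnedin and Yakubovich proved that $V_n$
converges to a finite limit exactly when $p_{j+k}/p_j\to1/2$ for some positive
integer $k$, and that the limit is then $k$. We give a short, self-contained
proof of this theorem. It needs no poissonization, no preliminary bounds on the
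frequencies, and no separate argument for the integrality of the limit. The main
tools are the inequalities of Cauchy--Schwarz and Bernoulli and the Weierstrass
approximation theorem.
\end{abstract}

\section{Introduction}\label{sec1}

The number of distinct values in a random sample is among the most familiar
statistics of discrete probability. When infinitely many values are possible, it
is usually described by the \emph{infinite urn scheme}, whose study goes back to
Bahadur \cite{Bahadur} and Karlin \cite{Karlin}; see \cite{GHP} for a survey.
Each ball, independently of the others, falls in box $j=1,2,\dots$ with
probability (\emph{frequency}) $p_j$, where
\[
p_1\ge p_2\ge\cdots>0,\qquad \sum_{j=1}^\infty p_j=1.
\]
Write $K_n$ for the number of nonempty boxes after $n$ throws, and put
$V_n:=\Var(K_n)$. If $V_n\to\infty$, then $K_n$ obeys the central limit theorem
\cite{Karlin,Dutko,HJ}. A variance that stays bounded may either oscillate or
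converge.

\subsection{Main result: the lagged ratio criterion}

Our purpose is to give a simple proof of the following theorem of Bogachev,
Gnedin and Yakubovich \cite[Theorem~1.1]{BGY}, which answered a question going
back to Karlin.

\begin{theorem}\label{thm:limit}
The sequence $(V_n)$ converges to a finite number $v$ if and only if $v$ is a
positive integer and, with $k=v$,
\begin{equation}\label{eq:lag}
\lim_{j\to\infty}\frac{p_{j+k}}{p_j}=\frac12\,.
\end{equation}
\end{theorem}

The point of the proof is the order of the steps. We first show that
\eqref{eq:lag} implies $V_n\to k$. We then show that $V_n\to v$ implies
\eqref{eq:lag} for \emph{any} integer $k$ with $|k-v|<1$. Such a $k$ always
exists, so the first step forces $v=k$. Thus the integrality of the limit, the
most surprising part of the theorem, requires no work of its own.

\subsection{Earlier work}

Karlin \cite[Theorem~2]{Karlin} found a sufficient condition for convergence of
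the variance. For geometric frequencies of ratio $1/2$, Dutko \cite{Dutko}
evaluated the poissonized variance by telescoping, and Hitczenko and Louchard
\cite{HL} proved analytically that $V_n\to1$. An asymptotic expansion for an
arbitrary geometric ratio was obtained in \cite{AKP}.

The only proof of Theorem~\ref{thm:limit} known to us is the original one; the
survey \cite[Proposition~8]{GHP} quotes the result from \cite{BGY}. That proof
works in the poissonized model, with the function
$\Delta\nu(x)=\#\{j:x/2<p_j\le x\}$. It shows that $\Delta\nu$ is bounded,
applies Karamata's Tauberian theorem, proves that $v$ is an integer by bounding
the number of jumps of $\Delta\nu$ in a dyadic interval, and then deduces
\eqref{eq:lag}. The return to fixed $n$ uses estimates for the mean numbers of
boxes with a given number of balls, together with results of Hwang and Janson
\cite{HJ}.

We use none of these results, but we borrow several ideas. Our counting function
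$D_n$ is essentially $\Delta\nu$ in another variable, and its link with lagged
ratios comes from \cite[Lemmas 3.9 and~5.4]{BGY}. Telescoping is used in
\cite{Dutko} and \cite[Lemma~5.5]{BGY}. Lemma~\ref{lm:cross} is a fixed-$n$
version of the Cauchy--Schwarz estimate of Gnedin, Hansen and Pitman
\cite[proof of Lemma~4]{GHP}. Lemma~\ref{lm:moments} is proved by Karamata's
polynomial method \cite{Karamata}.

The savings have two sources. One is the order of steps described above, which
removes the analysis of the size and jumps of $\Delta\nu$. The other is that the
errors in Lemmas \ref{lm:cross} and~\ref{lm:if} are \emph{relative} errors, so
that nothing has to be proved bounded in advance.

\subsection{Outline}

In Section~\ref{sec2} we replace $V_n$ by the sum of the variances of the
occupancy indicators. Section~\ref{sec3} determines when this sum converges and
completes the proof of Theorem~\ref{thm:limit}.

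\section{Moment formulas and the cross-terms}\label{sec2}

Let $X_{n,j}$ be the number of balls in box $j$ after $n\ge1$ throws, and set
\[
y_j=y_{n,j}:=\Prob\{X_{n,j}=0\}=(1-p_j)^n .
\]
We usually omit the index $n$. Note that $0<y_1\le y_2\le\dots<1$, that
$y_j\to1$ as $j\to\infty$ for fixed $n$, and that $y_j\to0$ as $n\to\infty$ for
fixed $j$. Since $K_n=\sum_j\mathbf 1\{X_{n,j}>0\}\le n$, we may expand its
variance as a sum of covariances:
\begin{equation}\label{eq:V}
V_n=W_n-\sum_{i\ne j}\bigl(y_iy_j-(1-p_i-p_j)^n\bigr),
\qquad W_n:=\sum_{j=1}^\infty (y_j-y_j^2).
\end{equation}
Here $0<W_n\le\sum_j(1-y_j)\le n$. The cross-terms are always negligible.

\begin{lemma}\label{lm:cross}
For arbitrary frequencies, $V_n/W_n\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Apply the inequality $0\le b^n-a^n\le n(b-a)b^{n-1}$ ($0\le a\le b$) with
$b=(1-p_i)(1-p_j)$ and $a=1-p_i-p_j=b-p_ip_j$. By \eqref{eq:V} and the
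Cauchy--Schwarz inequality,
\begin{align*}
0\le W_n-V_n&\le n\Bigl(\sum_j p_j(1-p_j)^{n-1}\Bigr)^2
\le W_n\sum_j\frac{np_j^2(1-p_j)^{2n-2}}{y_j(1-y_j)}\\
&=W_n\sum_j\frac{p_j}{1-p_j}\cdot\frac{np_j(1-p_j)^{n-1}}{1-y_j}\,.
\end{align*}
The last fraction is $\Prob\{X_{n,j}=1\mid X_{n,j}>0\}$. It is at most $1$, and
it tends to $0$ as $n\to\infty$ for each $j$. Since
$\sum_j p_j/(1-p_j)\le1/(1-p_1)$, the last sum tends to $0$ by dominated
convergence.
\end{proof}

\section{Convergence to a finite limit}\label{sec3}

\subsection{Sufficiency of the lagged ratio condition}

\begin{lemma}\label{lm:if}
If \eqref{eq:lag} holds for an integer $k\ge1$, then $W_n\to k$.
\end{lemma}

\begin{proof}
For $j>k$ we have $y_{j-k}=y_j^{1+c_j}$, where
\[
c_j:=\frac{\log(1-p_{j-k})}{\log(1-p_j)}-1
\]
does not depend on $n$, and $c_j\to1$ by \eqref{eq:lag}. Given
$0<\varepsilon<1$, choose $J\ge k$ such that $|c_j-1|\le\varepsilon$ for all
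$j>J$. For such $j$ and $0<y<1$, Bernoulli's inequality gives
\[
(1-\varepsilon)(1-y)\le1-y^{1-\varepsilon}\le1-y^{c_j}
\le1-y^{1+\varepsilon}\le(1+\varepsilon)(1-y).
\]
Taking $y=y_j$ and multiplying by $y_j$, we get, for all $n$ and all $j>J$,
\begin{equation}\label{eq:sandwich}
(1-\varepsilon)(y_j-y_j^2)\le y_j-y_{j-k}\le(1+\varepsilon)(y_j-y_j^2).
\end{equation}
Now sum over $j>J$. The middle terms telescope to $k-(y_{J-k+1}+\dots+y_J)$,
which is $k+o(1)$ as $n\to\infty$, while $\sum_{j>J}(y_j-y_j^2)=W_n+o(1)$. Hence
\[
(1-\varepsilon)\limsup_{n\to\infty}W_n\le k\le
(1+\varepsilon)\liminf_{n\to\infty}W_n ,
\]
and it remains to let $\varepsilon\downarrow0$.
\end{proof}

\subsection{A consequence of convergence}

The sum $W_n$ is the total length of the intervals $]y_j^2,y_j[$. Let us count
how many of them cover a given point:
\[
D_n(u):=\#\{j:\ y_j^2<u<y_j\}\qquad(0<u<1).
\]

\begin{lemma}\label{lm:moments}
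Suppose that $W_n\to v<\infty$, and fix $0<a<b<1$ and a number $c$. If
$D_n\ge c$ on $[a,b]$ for infinitely many $n$, then $v\ge c$. The same holds
with both signs $\ge$ replaced by $\le$.
\end{lemma}

\begin{proof}
For each integer $m\ge1$ we have $y_{n,j}^m=y_{mn,j}$, and so
\[
\int_0^1 mu^{m-1}D_n(u)\,\diff u=\sum_j(y_j^m-y_j^{2m})=W_{mn}\to v
\qquad(n\to\infty).
\]
By linearity,
\begin{equation}\label{eq:weak}
\int_0^1 f(u)D_n(u)\,\diff u\to v\int_0^1 f(u)\,\diff u
\end{equation}
for every polynomial $f$. Since $D_n\ge0$ and the integrals
$\int_0^1D_n(u)\,\diff u=W_n$ are bounded, the Weierstrass approximation theorem
extends \eqref{eq:weak} to every continuous $f$ on $[0,1]$. Both claims follow
by taking a continuous $f\ge0$ with integral $1$ that vanishes outside $[a,b]$.
\end{proof}

\subsection{Necessity and the proof of Theorem \ref{thm:limit}}

\begin{lemma}\label{lm:onlyif}
If $W_n\to v<\infty$, then \eqref{eq:lag} holds for every integer $k\ge0$ such
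that $|k-v|<1$.
\end{lemma}

\begin{proof}
Suppose not. Then $p_{j+k}/p_j\to r$ along some subsequence of indices $j$,
where $r\in[0,1]$ and $r\ne1/2$. Along this subsequence, take
$n=\lfloor1/p_j\rfloor$. Then $n\to\infty$, $np_j\to1$ and $np_{j+k}\to r$,
whence
\[
y_j\to\e^{-1},\qquad y_{j+k}^2\to\e^{-2r}.
\]
Fix numbers $a<b$ lying strictly between these two distinct limits.

If $r>1/2$, then eventually $y_{j+k}^2<a<b<y_j$. By monotonicity of $(y_i)$, the
interval $]y_i^2,y_i[$ contains $[a,b]$ for each $i=j,\dots,j+k$. Thus
$D_n\ge k+1$ on $[a,b]$, and Lemma~\ref{lm:moments} gives $v\ge k+1$.

If $r<1/2$ (so that $k\ge1$), then eventually $y_j<a<b<y_{j+k}^2$. Now
$]y_i^2,y_i[$ lies to the left of $[a,b]$ for $i\le j$, and to the right of it
for $i\ge j+k$. Thus $D_n\le k-1$ on $[a,b]$, and Lemma~\ref{lm:moments} gives
$v\le k-1$.

Either conclusion contradicts $|k-v|<1$.
\end{proof}

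\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma~\ref{lm:cross}, $V_n\to v$ is equivalent to $W_n\to v$. The ``if'' part
is therefore Lemma~\ref{lm:if}. Conversely, let $W_n\to v<\infty$ and put
$k:=\lfloor v\rfloor\ge0$. By Lemma~\ref{lm:onlyif}, condition \eqref{eq:lag}
holds for this $k$. In particular $k\ge1$, because for $k=0$ the ratio in
\eqref{eq:lag} is identically $1$. Lemma~\ref{lm:if} now shows that $v=k$.
\end{proof}

\subsection{Comment on bounded variance}

The same estimates give the companion criterion \cite[Theorem~1.2]{BGY}:
\emph{$(V_n)$ is bounded if and only if
$\limsup_{j\to\infty}p_{j+k}/p_j\le1/2$ for some $k\ge1$, and then
$\limsup_{n\to\infty}V_n\le k$.}

Indeed, this condition gives $\liminf_j c_j\ge1$. That suffices for the left
inequality in \eqref{eq:sandwich}, and hence for $\limsup_n W_n\le k$. If the
condition fails for a given $k$, choose a subsequence with $r>1/2$ as in the
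proof of Lemma~\ref{lm:onlyif}. Eventually $y_j,\dots,y_{j+k}$ all lie in
$[0.3,0.7]$, where $y-y^2>1/5$, so $\limsup_n W_n\ge(k+1)/5$. Failure for every
$k$ therefore makes $(W_n)$ unbounded. Lemma~\ref{lm:cross} transfers both
conclusions to $V_n$. By Theorem~\ref{thm:limit}, the bound $k$ is attained when
$p_j$ is proportional to $2^{-j/k}$.

\end{document}
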